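\documentclass[12pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\newcommand\cee{\mathfrak{c}}
\newcommand\pee{\mathfrak{p}}
\newcommand\ess{\mathfrak{s}}
\newcommand\pse{\mathfrak{pse}}
\newcommand\PP{\mathbb{P}}
\newcommand\QQ{\mathbb{Q}}
\newcommand\res{\mathbin{\upharpoonright}}
\newcommand\cat{{}^\frown}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{definition}
\newtheorem{question}{Question}
\newtheorem{claim}{Claim}

\title[On the radial closure of a countable set]
{On the radial closure of a countable set in a sequentially compact space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{pseudoradial, weakly pseudoradial, sequentially compact,
perfect-set forcing}
\subjclass{54A35, 54A20, 54D30, 03E35}

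\begin{document}

\begin{abstract}
Barriga-Acosta and Dow asked whether there can be a compact,
sequentially compact space in which the radial closure of some countable
set is not closed, that is, one that is not \emph{weakly pseudoradial}.
We show that there can. More precisely, we prove the following.

\begin{itemize}
\item It is consistent with $\cee=\aleph_3$ that $\omega$ has a
sequentially compact compactification of weight $\aleph_2$ in which the
radial closure of $\omega$ is not closed. Neither cardinal can be lowered.

\item In the same model $2^{\omega_2}$ is sequentially compact but not
weakly pseudoradial, and every compact weakly pseudoradial space is
pseudoradial.

\item Such a model can be obtained by property K forcing over a model of
GCH and $\square$.

\item With a larger weight and continuum, an example can coexist with
$\mathrm{MA}_{\aleph_1}$.
\end{itemize}
\end{abstract}

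\maketitle

\section{Introduction}

All spaces are Hausdorff. A sequence whose length is an infinite regular
cardinal converges to a point $x$ if each neighborhood of $x$ contains all
of its terms from some index on. A set is \emph{radially closed} if it
contains the limit of every convergent sequence of its points, whatever
the length. The \emph{radial closure} of a set is its least radially
closed superset. A space is \emph{pseudoradial} if all radial closures are
closed, and \emph{weakly pseudoradial} if the radial closures of countable
sets are closed. For compact spaces,
\[
\text{pseudoradial}\ \Longrightarrow\ \text{weakly pseudoradial}\
\Longrightarrow\ \text{sequentially compact}.
\]
As in \cite{DJSS}, we abbreviate ``compact and sequentially compact'' to
CSC.

These arrows can often be reversed. \v{S}apirovski\u{\i} \cite{Sap} proved
under CH that CSC spaces are pseudoradial. Juh\'asz and Szentmikl\'ossy
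\cite{JS} weakened the hypothesis to $\cee\le\aleph_2$. Dow, Juh\'asz,
Soukup and Szentmikl\'ossy \cite{DJSS} reached the same conclusion after
adding any number of Cohen reals to a model of CH. In the other direction,
$2^{\omega_2}$ is not pseudoradial when the cub filter on $\omega_1$ has
character $\aleph_2$ \cite{JS}. This hypothesis is compatible with
$\mathrm{MA}+\cee=\aleph_3$, under which $2^{\omega_2}$ is CSC. That
example separates only the first two properties, because $\pee=\cee$
implies that all CSC spaces are weakly pseudoradial \cite[\S2.1]{BD}.

The second arrow is the subject of the paper \cite{BD} of Barriga-Acosta
and Dow. A poset has \emph{finally property K} if its quotient by any
complete subposet is forced to have property K. Their main theorem says
that, over a model of GCH and $\square$, such a poset forces every CSC
space to be weakly pseudoradial. They left the following problem open
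\cite[Question 2.1]{BD}.

\begin{verse}
Can there be, consistently, a CSC space that is not weakly pseudoradial?
\end{verse}

Much of its interest comes from the old problem of Gerlits and Nagy on
whether the product of two compact pseudoradial spaces is pseudoradial.
Such a product is always CSC. Let $\pse$ be the least cardinal $\mu$ for
which $2^\mu$ is not pseudoradial. If $\pse\le\aleph_2$, then the product
is pseudoradial as soon as it is weakly pseudoradial
\cite[Theorem 1.3]{BD}. A ZFC proof that the second arrow reverses would
therefore solve the product problem whenever $\pse\le\aleph_2$. We show in
Theorem \ref{main} that there is no such proof: the answer to the question
above is yes. We do not settle the product problem itself.

Our construction resembles the method by which Dow and Juh\'asz \cite[\S4]{DJ}
build large separable pseudoradial spaces. Using an idea of Simon
\cite{Simon}, they index an independent family on a countable set by the
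nodes of a tree, and they name points by chains of that tree. The points at
the ends of the cofinal branches are then reached by long sequences that
climb the tree. We too index such a family by nodes, but we also index members of the
independent family by \emph{subtrees}, and we use these extra sets to stop
the climbing sequences from converging. While $\pee$ is large this achieves
nothing, since an ordinary sequence goes straight from the countable set to
the end of any branch. So we then add a new branch without adding reals.
No ordinary sequence reaches its end, and the old subtrees through which it
passes block all the long ones.

Some other ingredients have appeared before. The use of cub sets to destroy
converging $\omega_1$-sequences comes from \cite{JS}. It is known that a
new branch through an old tree in $\mathcal P(\omega)/\mathrm{fin}$
produces a tower; see Farah \cite{Farah} for the case of a Suslin tree. The
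forcing that adds our branch is due to Kanamori \cite{Kanamori}. For the
cardinals $\pee$ and $\ess$ we refer to \cite{vD}. We use that
$\pee\le\ess\le\cee$, and that $2^\mu$ is sequentially compact exactly when
$\mu<\ess$.

\section{Martin's Axiom and trees of sets}

In this section we construct the generators of our Boolean algebra. The
only consequence of Martin's Axiom that we need is Solovay's lemma
\cite[II.2.15]{Kunen}. The poset in its proof is $\sigma$-centered, so by
Bell's theorem \cite{Bell} it holds in the following form.

\begin{proposition}\label{solovay}
Let $\mathcal A$ and $\mathcal B$ be families of fewer than $\pee$ subsets
of a countable set $D$. Assume that $B\setminus\bigcup\mathcal A'$ is
infinite for all $B\in\mathcal B$ and all finite
$\mathcal A'\subseteq\mathcal A$. Then some $E\subseteq D$ meets each
member of $\mathcal A$ in a finite set and each member of $\mathcal B$ in
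an infinite set.
\end{proposition}

By a \emph{tree} we mean a non-empty set of $0$--$1$ sequences of ordinal
length that is closed under initial segments. The length of $t$ is denoted
by $o(t)$.

\begin{definition}
A node $t$ \emph{splits} in a tree $q$ if $t\cat0$ and $t\cat1$ both belong
to $q$. The tree $q$ is \emph{perfect} if every $s\in q$ has an extension,
possibly $s$ itself, that splits in $q$. In this case $s^q$ denotes such an
extension of minimal length.
\end{definition}

If two nodes of $q$ are incomparable, then their longest common initial
segment splits in $q$. Hence $s^q$ is comparable with every node of $q$
that extends $s$. In particular $s^q$ is unique, and it is an initial
segment of every splitting node of $q$ that extends $s$.

The next result is a special case of the fact that, under Martin's Axiom,
compact spaces of weight less than $\cee$ are remainders of $\omega$
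\cite{vDP}. We derive it from an independent family, in the manner of
\cite{DJ}.

\begin{proposition}\label{sets}
Let $S$ be a tree and let $Q$ be a family of perfect subtrees of $S$, where
$|S|,|Q|<\pee$. Then there are infinite sets $A_s\subseteq\omega$, for
$s\in S$, and sets $C_q\subseteq\omega$, for $q\in Q$, such that:
\begin{enumerate}
\item if $s\subseteq t$, then $A_t\setminus A_s$ is finite;
\item if $s$ and $t$ are incomparable, then $A_s\cap A_t$ is finite;
\item if $t$ splits in $q\in Q$ and $s=t\cat i$, then
$A_s\setminus A_{s^q}$ is almost contained in $C_q$ when $i=1$, and is
almost disjoint from $C_q$ when $i=0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $I$ be the disjoint union of $S$ and $Q$, and choose distinct
$r_j\in2^\omega$ for $j\in I$. Let $D_n$ be the set of all functions from
$2^n$ to $2$, where $2^n$ is the set of binary sequences of length $n$. Put
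$D=\bigcup_nD_n$ and
\[
B_j=\bigcup_n\{d\in D_n: d(r_j\res n)=1\}\qquad(j\in I).
\]
For a finite partial function $e$ from $I$ to $2$, let $[e]$ be the set of
those $d\in D$ such that, for every $j$ in the domain of $e$, we have
$d\in B_j$ if and only if $e(j)=1$. The set $[e]$ is infinite, because it
meets $D_n$ whenever the relevant sequences $r_j\res n$ are distinct.

Call the following finite functions \emph{forbidden}:
\begin{itemize}
\item[(a)] $\{(s,0),(t,1)\}$, where $s\subsetneq t$ are in $S$;
\item[(b)] $\{(s,1),(t,1)\}$, where $s,t\in S$ are incomparable;
\item[(c)] $\{(s,1),(s^q,0),(q,1-i)\}$, where $s=t\cat i$, the node $t$
splits in $q\in Q$, and $s^q\ne s$.
\end{itemize}

\begin{claim}\label{consistent}
For each $u\in S$ there is an $f_u\in 2^I$ with $f_u(u)=1$ that extends no
forbidden function.
\end{claim}

\begin{proof}[Proof of Claim]
For $s\in S$ let $f_u(s)=1$ if and only if $s\subseteq u$. This avoids (a)
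and (b). Now fix $q\in Q$ and consider the pairs $(t,i)$ such that $t$
splits in $q$, $t\cat i\subseteq u$, and $(t\cat i)^q\not\subseteq u$.
There is at most one. Indeed, if $(t,i)$ and $(t',i')$ were two of them,
then $t$ and $t'$ would be distinct initial segments of $u$, say
$t\subsetneq t'$. Then $t'$ would be a splitting node extending $t\cat i$,
giving $(t\cat i)^q\subseteq t'\subseteq u$. Put $f_u(q)=i$ if there is
such a pair $(t,i)$, and $f_u(q)=0$ otherwise. This avoids (c).
\end{proof}

Suppose that $u\in S$ and that $e_1,\dots,e_k$ are forbidden. Let $J$
consist of $u$ and the members of the domains of $e_1,\dots,e_k$. By Claim
\ref{consistent}, the infinite set $[f_u\res J]$ is contained in
$B_u\setminus([e_1]\cup\dots\cup[e_k])$. Proposition \ref{solovay} thus
gives an $E\subseteq D$ such that $E\cap[e]$ is finite for all forbidden
$e$, while $E\cap B_u$ is infinite for all $u\in S$. Identify $E$ with
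$\omega$, and set $A_s=E\cap B_s$ and $C_q=E\cap B_q$. Then (1), (2) and
(3) follow from (a), (b) and (c) respectively; note that (3) is trivial
when $s^q=s$.
\end{proof}

\section{Adding a branch}

Throughout this section the ground model $V$ satisfies GCH, $\lambda$ is a
regular uncountable cardinal, and $S$ is the tree $2^{<\lambda}$ of $V$.
The main case is $\lambda=\omega_1$. The poset below and its basic
properties are from \cite{Kanamori}. We include the proofs, since we need
fusion in a particular form.

\begin{definition}\label{poset}
The poset $\QQ$, ordered by inclusion, consists of the perfect trees
$q\subseteq S$ such that, for every $w\in S$ of limit length,
\begin{itemize}
\item[(i)] if all proper initial segments of $w$ are in $q$, then $w\in q$;
\item[(ii)] if $w\res\alpha$ splits in $q$ for cofinally many
$\alpha<o(w)$, then $w$ splits in $q$.
\end{itemize}
The \emph{stem} of $q$ is $\emptyset^q$. For $s\in q$, the condition $q|s$
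consists of the nodes of $q$ that are comparable with $s$.
\end{definition}

We have $|S|=\lambda$ and $|\QQ|\le\lambda^+$. The stem of $q|s$ is $s^q$.
If $p\subseteq q$, then the stem of $p$ extends that of $q$. A
\emph{branch through} $q$ is an $f\in2^\lambda$ whose proper initial
segments all lie in $q$. If $s$ is such a segment, then so is $s^q$. By
this and (ii), the set of $\alpha$ such that $f\res\alpha$ splits in $q$ is
a cub in $\lambda$.

\begin{proposition}\label{closed}
The intersection of a decreasing sequence of fewer than $\lambda$
conditions is a condition.
\end{proposition}

\begin{proof}
Let $q$ be the intersection of $\langle q_\gamma:\gamma<\delta\rangle$.
It inherits (i) and (ii). Any $s\in q$ has an immediate successor in each
$q_\gamma$, and so, as the sequence decreases, it has one in $q$. Using (i)
we can thus extend $s$ to a branch $f$ through $q$. Fewer than $\lambda$
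cubs have unbounded intersection, so some $f\res\alpha\supseteq s$ splits
in every $q_\gamma$. This node splits in $q$.
\end{proof}

\begin{proposition}\label{fusion}
Let $\mathcal D_\alpha$, for $\alpha<\lambda$, be dense open subsets of
$\QQ$. Then densely many $q\in\QQ$ have the property that
$q|(t\cat i)\in\mathcal D_{o(t)}$ whenever $t$ splits in $q$ and $i<2$.
\end{proposition}

\begin{proof}
Fix $p\in\QQ$. We define conditions $p_\sigma$, with stems $t_\sigma$, by
recursion on $\sigma\in2^{<\lambda}$. Let $p_\emptyset=p$. Choose
$p_{\sigma\cat i}\subseteq p_\sigma|(t_\sigma\cat i)$ in
$\mathcal D_{o(t_\sigma)}$. If $\sigma$ has limit length, let $p_\sigma$ be
the intersection of the $p_\tau$ with $\tau\subsetneq\sigma$.

In the limit case $t_\sigma=\bigcup_{\tau\subsetneq\sigma}t_\tau$. Indeed,
this union splits in each $p_\tau$ by (ii), hence in $p_\sigma$, and every
splitting node of $p_\sigma$ extends each $t_\tau$.

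Let $q$ be the set of initial segments of the nodes $t_\sigma$. Since
$t_{\sigma\cat i}\supseteq t_\sigma\cat i$, the map $\sigma\mapsto t_\sigma$
preserves proper inclusion, incomparability and longest common initial
segments. Thus $q$ is perfect, and its splitting nodes are exactly the
$t_\sigma$.

To check (i) and (ii), let $w\in S$ have limit length, with all its proper
initial segments in $q$. Consider the chain
$\Sigma=\{\tau:t_\tau\subsetneq w\}$. Suppose first that $\Sigma$ is
non-empty and has no largest element, as is the case under the hypothesis
of (ii). For $\sigma=\bigcup\Sigma$ we have $t_\sigma\subseteq w$ and
$\sigma\notin\Sigma$, so $w=t_\sigma$ splits in $q$. Otherwise, put
$\sigma=\emptyset$ if $\Sigma$ is empty, and
$\sigma=\tau\cat w(o(t_\tau))$ if $\tau$ is its largest element. All proper
initial segments of $w$ are then comparable with $t_\sigma$, and none
extends it. Hence $w\subseteq t_\sigma$ and $w\in q$.

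So $q\in\QQ$. For every $\sigma$ we have $q|t_\sigma\subseteq p_\sigma$,
because $t_\rho\in p_\rho\subseteq p_\sigma$ for all
$\rho\supseteq\sigma$. In particular $q\subseteq p$, and
$q|(t_\sigma\cat i)=q|t_{\sigma\cat i}\subseteq p_{\sigma\cat i}$ lies in
$\mathcal D_{o(t_\sigma)}$.
\end{proof}

Let $G\subseteq\QQ$ be generic, and let $b\in2^\lambda$ be the union of the
stems of its members. Each $q\in G$ has extensions in $G$ with arbitrarily
long stems. It follows that $b$ is a branch through $q$, and that
$q|s\in G$ for every proper initial segment $s$ of $b$. The next corollary
is the reason for our choice of forcing. It says that $b$ passes through
old trees whose splitting nodes are as far apart as we please.

\begin{corollary}\label{sparse}
For every $h:\lambda\to\lambda$ in $V[G]$ there is a $q\in G$ such that
$(b\res(\alpha+1))^q$ has length greater than $h(\alpha)$ whenever
$b\res\alpha$ splits in $q$.
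\end{corollary}

\begin{proof}
Let $\dot h$ be a name for $h$ that is forced to map $\lambda$ into
$\lambda$. Let $\mathcal D_\alpha$ be the dense open set of conditions that
decide $\dot h(\alpha)$ and have a stem longer than the decided value. Take
$q\in G$ as in Proposition \ref{fusion}. If $b\res\alpha$ splits in $q$ and
$s=b\res(\alpha+1)$, then $q|s\in G\cap\mathcal D_\alpha$, and the stem of
$q|s$ is $s^q$.
\end{proof}

\begin{corollary}\label{preserve}
The poset $\QQ$ preserves cofinalities and GCH.
\end{corollary}

\begin{proof}
By Proposition \ref{closed}, and since $|\QQ|\le\lambda^+$, only the
regularity of $\lambda^+$ and the value of $2^\lambda$ need attention. Let
$g\in V[G]$ map $\lambda$ into the ordinals. Apply Proposition
\ref{fusion} to the sets of conditions that decide $\dot g\res\alpha$. We
obtain a function $\varphi\in V$, defined on a subset of $S$ and having
sequences of length less than $\lambda$ as values, such that
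\[
g=\bigcup\{\varphi(s):s\in\operatorname{dom}\varphi,\ s\subseteq b\}.
\]
Hence the range of $g$ is covered by a set in $V$ of size $\lambda$.
Moreover, $\lambda^+$ such functions $\varphi$ suffice for all $g$ with
values in $2$.
\end{proof}

\section{Sequentially compact spaces in models of $\cee\ge\aleph_3$}

By \cite{JS}, any example requires $\cee\ge\aleph_3$. There is also a
well-known lower bound on its weight.

\begin{proposition}\label{small}
Every CSC space of weight at most $\aleph_1$ is pseudoradial.
\end{proposition}

\begin{proof}
Let $A$ be radially closed, let $x\in\overline A$, and let
$\{U_\alpha:\alpha<\omega_1\}$ be a local base at $x$. The subspace $A$ is
sequentially compact, and hence countably compact. So we may pick
$x_\alpha\in A\cap\bigcap_{\beta\le\alpha}\overline{U_\beta}$ for each
$\alpha<\omega_1$. By regularity these points converge to $x$, and
therefore $x\in A$.
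\end{proof}

The next theorem is our main result. For $\lambda=\aleph_1$ and
$\kappa=\aleph_3$ it attains both bounds. Posets $\PP$ as in its statement
exist: one may use the usual iteration forcing $\mathrm{MA}+\cee=\kappa$
\cite[VIII \S6]{Kunen}, or its variant for $\sigma$-centered posets.

\begin{theorem}\label{main}
Assume GCH, and let $\lambda$ and $\kappa$ be regular uncountable cardinals
with $\lambda^+<\kappa$. Let $\PP$ be a ccc poset forcing
$\pee=\cee=\kappa$, and let $\QQ$ be as in Definition \ref{poset}. Then
$\PP\times\QQ$ preserves cardinals and forces the following:
\begin{enumerate}
\item $\ess=\cee=\kappa$;
\item there is a sequentially compact, zero-dimensional compactification
$X$ of $\omega$, of weight at most $\lambda^+$, in which the radial closure
of $\omega$ is not closed.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $H\times G$ be generic for $\PP\times\QQ$, and let $b$ be the branch
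given by $G$. The symbols $S$ and $\QQ$ always refer to the objects
computed in $V$. By the product lemma, the final model can be viewed both
as $V[H][G]$ and as $V[G][H]$. We will use both orders.

The poset $\PP$ is still ccc in $V[G]$. Otherwise Proposition \ref{closed}
would let us build in $V$ a decreasing $\omega_1$-sequence in $\QQ$
deciding the successive members of an uncountable antichain, and the
decided values would form such an antichain in $V$. With Corollary
\ref{preserve}, this shows that cardinals are preserved.

We also use Easton's lemma \cite[15.19]{Jech}. It concerns the product of a
$\nu^+$-cc poset with a poset in which decreasing sequences of length at
most $\nu$ have lower bounds. It says that each $\nu$-sequence of ordinals
in the product extension already lies in the extension by the first factor.
Therefore
\begin{equation}\tag{$*$}
\text{for $\nu<\lambda$, every subset of $\nu$ in $V[H][G]$ belongs to
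$V[H]$.}
\end{equation}

\begin{claim}\label{splitting}
In $V[H][G]$ we have $\ess=\cee=\kappa$.
\end{claim}

\begin{proof}[Proof of Claim]
By $(*)$, $\cee=\kappa$. Let $\mathcal Y$ be a family of $\nu<\kappa$
subsets of $\omega$. Its members lie in $V[H]$. As $|\QQ|\le\lambda^+$, it
is contained in a family $\mathcal Y'\in V[H]$ of at most
$\nu\cdot\lambda^+<\kappa$ subsets of $\omega$. Since $\ess=\kappa$ in
$V[H]$, some infinite set is split by no member of $\mathcal Y'$.
\end{proof}

In $V[H]$ both $S$ and $\QQ$ have size less than $\pee$. We apply
Proposition \ref{sets} there, with $Q=\QQ$, to obtain sets $A_s$ for
$s\in S$ and $C_q$ for $q\in\QQ$. From now on we work in $V[H][G]$.

\begin{claim}\label{tower}
The branch $b$ is not in $V[H]$, and no infinite subset of $\omega$ is
almost contained in every $A_{b\res\alpha}$, $\alpha<\lambda$.
\end{claim}

\begin{proof}[Proof of Claim]
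For $f\in2^\lambda\cap V[H]$, the conditions whose stem is not an initial
segment of $f$ form a dense subset of $\QQ$ that belongs to $V[H]$. Hence
$b\notin V[H]$.

Suppose that an infinite set $B$ is almost contained in every
$A_{b\res\alpha}$. By $(*)$ we have $B\in V[H]$, and so
$\{s\in S: B\setminus A_s\text{ is finite}\}$ is in $V[H]$. This set
contains every $b\res\alpha$, and it is a chain by Proposition
\ref{sets}(2). Its union is therefore $b$, a contradiction.
\end{proof}

For $q\in G$ and $i<2$ put
\[
L(q,i)=\{\alpha<\lambda: b\res\alpha\text{ splits in }q\text{ and }
b(\alpha)=i\}.
\]

\begin{claim}\label{both}
Each set $L(q,i)$ is unbounded in $\lambda$.
\end{claim}

\begin{proof}[Proof of Claim]
Suppose that $L(q,i)\subseteq\alpha_0<\lambda$. For $\alpha\ge\alpha_0$ we
then have $b(\alpha)=1-i$ if $(b\res\alpha)\cat(1-i)\in q$, and
$b(\alpha)=i$ otherwise. This defines $b$ by recursion from $q$ and
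$b\res\alpha_0$, which are in $V$. So $b\in V$, contrary to Claim
\ref{tower}.
\end{proof}

\begin{claim}\label{long}
For every $h:\lambda\to\lambda$ in $V[H][G]$ there is a $q\in G$ such that
$(b\res(\alpha+1))^q$ has length greater than $h(\alpha)$ for all
$\alpha\in L(q,0)\cup L(q,1)$.
\end{claim}

\begin{proof}[Proof of Claim]
The final model is a ccc extension of $V[G]$, so $h$ is pointwise bounded
by a function from $\lambda$ to $\lambda$ in $V[G]$. Apply Corollary
\ref{sparse} to that function.
\end{proof}

Now we define the space. Let $\mathcal B$ be the subalgebra of
$\mathcal P(\omega)$ generated by
\[
[\omega]^{<\aleph_0}\cup\{A_s:s\in S\}\cup\{C_q:q\in\QQ\},
\]
and let $X$ be its Stone space, computed in $V[H][G]$. We identify $\omega$
with the set of fixed ultrafilters, so that $X$ is a zero-dimensional
compactification of $\omega$. Since $|\mathcal B|\le\lambda^+$, the space
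$X$ embeds as a closed subspace of $2^{\lambda^+}$. It is therefore
sequentially compact by Claim \ref{splitting}. Let
\[
F=\{x\in X\setminus\omega: A_{b\res\alpha}\in x\text{ for all }
\alpha<\lambda\}.
\]
The sets $A_{b\res\alpha}$ are infinite and decrease modulo finite sets, so
$F\ne\emptyset$. For $y\in X\setminus(\omega\cup F)$, let $\ell(y)$ be the
least $\alpha<\lambda$ with $A_{b\res\alpha}\notin y$. As $y$ is a free
ultrafilter, Proposition \ref{sets}(1) gives
\[
A_{b\res\alpha}\in y\quad\text{if and only if}\quad\alpha<\ell(y).
\]

\begin{claim}\label{radial}
The set $X\setminus F$ is radially closed.
\end{claim}

This claim finishes the proof. It implies that the radial closure of
$\omega$ misses the non-empty set $F$, whereas the closure of $\omega$ is
all of $X$.

\begin{proof}[Proof of Claim]
Assume that $\mu$ is an infinite regular cardinal and that a sequence
$\langle x_\xi:\xi<\mu\rangle$ from $X\setminus F$ converges to a point
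$x\in F$. By passing to a cofinal subsequence, we may suppose that either
all of its terms are in $\omega$ or none is.

In the first case, each integer occurs only boundedly often, since
$x\notin\omega$. Hence $\mu=\omega$ and the sequence has infinite range.
The range is almost contained in every $A_{b\res\alpha}$, which contradicts
Claim \ref{tower}.

In the second case, convergence to $x$ implies that, for each
$\alpha<\lambda$, there is a $\zeta_\alpha<\mu$ such that
$\ell(x_\xi)>\alpha$ for all $\xi\ge\zeta_\alpha$. We cannot have
$\mu<\lambda$, as the values $\ell(x_\xi)$ would then be bounded in
$\lambda$. We cannot have $\mu>\lambda$ either, as some $\xi<\mu$ would
then lie above every $\zeta_\alpha$. Thus $\mu=\lambda$.

For each $\alpha<\lambda$ choose $\xi(\alpha)\ge\alpha$ with
$\ell(x_{\xi(\alpha)})>\alpha+1$, and put
$h(\alpha)=\ell(x_{\xi(\alpha)})$. Let $q\in G$ be given by Claim
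\ref{long} for this $h$. Consider any $i<2$ and $\alpha\in L(q,i)$, and let
\[
s=b\res(\alpha+1)=(b\res\alpha)\cat i .
\]
Both $s$ and $s^q$ are initial segments of $b$, and
\[
o(s)<\ell(x_{\xi(\alpha)})<o(s^q).
\]
It follows that $A_s\setminus A_{s^q}\in x_{\xi(\alpha)}$. By Proposition
\ref{sets}(3), the free ultrafilter $x_{\xi(\alpha)}$ contains $C_q$ if
$i=1$, and it contains $\omega\setminus C_q$ if $i=0$. By Claim \ref{both},
each of these alternatives occurs for unboundedly many $\alpha$. Since
$\xi(\alpha)\ge\alpha$, two complementary clopen sets each contain a
cofinal subsequence. So the sequence does not converge.
\end{proof}

This proves the theorem.
\end{proof}

In $V[H]$ we have $\pee=\cee$, so all CSC spaces there are weakly
pseudoradial. That statement can thus be made false without adding reals or
collapsing cardinals.

For our first corollary we use \cite[Theorem 1.1]{BD}: if
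$\pse\le\aleph_2$, then a compact weakly pseudoradial space is pseudoradial
if and only if it cannot be mapped continuously onto $[0,1]^{\pse}$.

\begin{corollary}\label{cube}
It is consistent with $\cee=\aleph_3$ that $2^{\omega_2}$ is sequentially
compact but not weakly pseudoradial, and that every compact weakly
pseudoradial space is pseudoradial.
\end{corollary}

\begin{proof}
Apply Theorem \ref{main} with $\lambda=\aleph_1$ and $\kappa=\aleph_3$.
Then $2^{\omega_2}$ is sequentially compact. Weak pseudoradiality passes to
closed subspaces, and both $2^{\omega_2}$ and $[0,1]^{\omega_2}$ contain
closed copies of $X$. So neither cube is weakly pseudoradial. Together with
Proposition \ref{small}, this gives $\pse=\aleph_2$.

By the quoted theorem, it remains to see that continuous images of a
compact weakly pseudoradial space $Y$ are weakly pseudoradial. Let $f$ map
$Y$ continuously onto $Z$, and let $A\subseteq Z$ be countable with radial
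closure $R$. Choose a countable $A'\subseteq Y$ with $f[A']=A$. The set
$f^{-1}[R]$ is radially closed and contains $A'$, so it contains
$\overline{A'}$. Hence $R\supseteq f[\,\overline{A'}\,]=\overline A$, and
so $R=\overline A$.
\end{proof}

Next we show that the word ``finally'' cannot be removed from the main
theorem of \cite{BD}.

\begin{corollary}
There is a model of GCH and $\square$ with a property K forcing extension
in which some CSC space is not weakly pseudoradial.
\end{corollary}

\begin{proof}
Let $V=L$, $\lambda=\aleph_1$ and $\kappa=\aleph_3$. Let $\PP$ be a finite
support iteration of $\sigma$-centered posets that forces
$\pee=\cee=\kappa$. By Corollary \ref{preserve}, $V[G]$ satisfies GCH and
has the cofinalities of $L$, so the square sequences of $L$ are still
square sequences there. By Theorem \ref{main}, it suffices to check that
$\PP$ has property K in $V[G]$.

In $V$, densely many $p\in\PP$ admit a function $n_p$ from the support of
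$p$ to $\omega$ such that each $p\res\gamma$ forces $p(\gamma)$ into the
$n_p(\gamma)$-th centered piece of the $\gamma$-th iterand. Two such
conditions are compatible whenever $n_p\cup n_{p'}$ is a function. Density
and compatibility in $\PP$ are absolute, so the $\Delta$-system lemma,
applied in $V[G]$, yields property K.
\end{proof}

Martin's Axiom rules out an example, but its bounded fragments do not.

\begin{corollary}
Assume GCH and let $\nu$ be an infinite cardinal. In some cardinal
preserving extension, $\mathrm{MA}_\nu$ holds and there is a CSC space that
is not weakly pseudoradial.
\end{corollary}

\begin{proof}
Apply Theorem \ref{main} with $\lambda=\nu^+$, $\kappa=\lambda^{++}$, and a
poset $\PP$ forcing $\mathrm{MA}+\cee=\kappa$. It is enough to verify
$\mathrm{MA}_\nu$ for ccc posets of size at most $\nu$
\cite[II \S3]{Kunen}. Such a poset, together with $\nu$ dense subsets, is
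coded by a subset of $\nu$. By $(*)$ the code lies in $V[H]$. The poset is
ccc in $V[H]$ as well, so the required filter exists there.
\end{proof}

Our spaces are sequentially compact because their weight is less than
$\ess$, and so the method needs $\ess\ge\aleph_3$. We do not know whether
this is necessary.

\begin{question}
Does $\ess\le\aleph_2$ imply that every CSC space is weakly pseudoradial?
\end{question}

Since $\pse\le\ess$, a positive answer would, by \cite[Theorem 1.3]{BD},
solve the problem of Gerlits and Nagy under that hypothesis.

\begin{question}
Is it consistent that some CSC space which cannot be mapped onto
$[0,1]^{\omega_2}$ fails to be weakly pseudoradial?
\end{question}

\end{document}
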